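\documentclass[amsfonts,amssymb,onecolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Relativistic particles of arbitrary pseudospin simulated by ultracold atoms with the fewest internal states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Static laser beams can make a free multi-level atom move like a relativistic particle. The known schemes of this kind reach pseudospin $s=1$ in two dimensions and $s=1/2$ in three. In this article, we give explicit schemes for every $s$ in both dimensions and determine how many internal states are required. In two dimensions the minimal number is $2s+1+\lceil s\rceil$, and no spatial profile of the beams can lower it. In three dimensions, plane waves need exactly $4s+2$ states when $s$ is a half-integer or $s=1$. For the other integer spins they need either $4s+1$ or $4s+2$. The last state is forced by a Chern number. The four-component Dirac equation with tunable mass needs exactly seven states, one fewer than two Weyl schemes side by side. We also bound the error of the simulated dynamics at finite laser power.

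\vspace{3mm}\noindent{\bf Keywords:} ultracold atoms, Dirac-Weyl equation, synthetic gauge field, quantum simulation
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An analog quantum simulator reproduces the Hamiltonian of one system in another that is easier to control. Ultracold atoms play this role for relativistic wave equations. Their effective speed of light is about a recoil velocity, which brings {\sl Zitterbewegung} and Klein tunneling to laboratory scales~[1]. No optical lattice is needed for this purpose. An atom that follows a degenerate set of dressed states feels a non-Abelian gauge potential~[2,3], and a uniform potential of this type gives a Dirac-like equation at low momentum~[4]. Three-state schemes have been used to observe a two-dimensional (2D) Dirac point~[5] and the associated wave-packet dynamics~[6].

A natural next target is the Dirac-Weyl Hamiltonian $c\,{\bf S}\cdot{\bf p}$ with pseudospin $s>1/2$, which also describes multifold band crossings in crystals~[7]. Juzeli\=unas, Ruseckas and Dalibard~[8] obtained the 2D case $s=1$ from a tetrapod scheme. They found that their regular $N$-pod geometry fails for larger spins, and that an $N$-pod with plane waves of equal amplitude cannot give the three-dimensional (3D) coupling. Anderson {\sl et al.}~[9] later obtained the 3D case $s=1/2$ from four Raman-coupled states. Higher spins and the 3D Dirac equation have been proposed in optical lattices~[10--12], and pulsed magnetic gradients give a time-averaged coupling for any spin~[13,14]. For free atoms in static light, the review of Zhang, Wang and Zhu~[1] remarks that the multi-pod scheme appears unable to pass $s=1$, and leaves other schemes to future work. We know of no later static scheme that does so.

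Here we construct such schemes and prove lower bounds on their size. The results are collected in Table~I. They confirm the suspected limit of the multi-pod scheme for arbitrary beam profiles, and they show that the schemes of Refs.~[8,9] are the first members of two infinite families. One case is not fully settled: for integer $s\geq2$ in 3D, our two bounds differ by one state.

\begin{table}[h]
\caption{Minimal number $N$ of internal states for static plane-wave schemes. The first line also holds for adiabatic schemes with arbitrary beam profiles.}
\begin{tabular}{llll}
\hline
Simulated Hamiltonian & Pseudospin & Minimal $N$ & Earlier static schemes\\
\hline
$c(S_xp_x+S_yp_y)$ & any $s$ & $2s+1+\lceil s\rceil$ & $s=1/2,\,1$ [4,8]\\
$c\,{\bf S}\cdot{\bf p}$ & half-integer $s$, or $s=1$ & $4s+2$ & $s=1/2$ [9]\\
$c\,{\bf S}\cdot{\bf p}$ & integer $s\geq2$ & $4s+1$ or $4s+2$ & \\
$c\,\boldsymbol\alpha\cdot{\bf p}+\Delta\beta$ & four components & $7$ & \\
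\hline
\end{tabular}
\end{table}

Our method is to view a scheme as an extension of the velocity matrices to larger commuting matrices. Such extensions were studied by Degani, Schiff and Tannor in numerical integration~[15], and they are related to tensor rank~[16]. For two matrices, a lower bound from the signs of the commutator's eigenvalues is due to Kimsey and Woerdeman~[17]. Wasson and Woerdeman~[18] attained that bound for a class that contains the planar spin matrices with $s=3/2$ and $2$. In 3D we use the matrix known as a Koszul flattening, whose rank gives classical bounds on tensor rank~[19,20]. Its rank is too weak for our purpose, so we use its negative eigenspace and the Chern number of that space. The idea that a topological index separates spin matrices from commuting matrices appears, for a different question, in Ref.~[21].

Section II reduces the design of a scheme to two matrix equations and estimates the error at finite laser power. Section III solves the 2D problem. Section IV treats the 3D Weyl and Dirac equations, and Section V gives conclusions and open questions.

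\section{Simulation of Dirac-type equations with multi-level atoms}

\subsection{Atom-light coupling and design conditions}

Consider an atom of mass $m$ with internal states $|a\rangle$, $a=1,\dots,N$. Plane waves couple $|b\rangle$ to $|a\rangle$ with amplitude $W_{ab}e^{i\kappa({\bf k}_a-{\bf k}_b)\cdot{\bf r}}$. Here $\kappa$ is a wave number, the ${\bf k}_a$ are dimensionless {\sl recoil vectors}, and the Hermitian matrix $W$ contains the Rabi frequencies and detunings. Let ${\bf K}=\sum_a{\bf k}_a|a\rangle\langle a|$. The transformation $e^{i\kappa{\bf K}\cdot{\bf r}}$ removes the position dependence and leaves
\begin{equation}
H=\frac{({\bf p}+\hbar\kappa{\bf K})^2}{2m}+W .
\end{equation}
We call Eq.~(1) a {\sl plane-wave scheme}. The schemes of Refs.~[4,8,9] have this form.

The simulated particle lives in an $n$-dimensional degenerate or nearly degenerate manifold at some momentum. We move that momentum to ${\bf p}=0$ by shifting all the ${\bf k}_a$. Let the orthonormal columns of the $N\times n$ matrix $V$ span the manifold. The term of the projected Hamiltonian that is linear in ${\bf p}$ is $c\,\boldsymbol\Gamma\cdot{\bf p}$, where $c=\hbar\kappa/m$ and $\boldsymbol\Gamma=V^\dagger{\bf K}V$. In terms of the vectors $v_a=V^\dagger|a\rangle\in\mathbb C^n$,
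\begin{equation}
\sum_{a=1}^N v_av_a^\dagger=1,\qquad \sum_{a=1}^N{\bf k}_a\,v_av_a^\dagger=\boldsymbol\Gamma .
\end{equation}
This is the matrix problem of Ref.~[15]. It is a necessary condition at every coupling strength. States with $v_a=0$, such as the excited state of a tripod, drop out of Eq.~(2) and are not counted in $N$.

Conversely, any solution of Eq.~(2) defines a scheme. Take the matrix $V$ with rows $v_a^\dagger$, so that $V^\dagger V=1$, and put $Q=1-VV^\dagger$. Choose
\begin{equation}
W=\hbar\Omega\,G-\frac{\hbar^2\kappa^2{\bf K}^2}{2m}+\Delta\,VBV^\dagger,
\end{equation}
where $G$ is Hermitian with $GV=0$ and $G^2=Q$. The second term is a set of detunings that cancels the recoil shifts. The third term supplies any desired Hermitian mass matrix $B$, normalized to $\|B\|\leq1$. There are two simple choices of $G$.

{\sl Raman configuration.---} With $G=Q$, only the $N$ states are involved, and the manifold is the lowest one in energy for large $\Omega>0$.

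{\sl Dark-state configuration.---} Let $|\chi_l\rangle$, $l=1,\dots,N-n$, be an orthonormal basis of the states orthogonal to the manifold. Add auxiliary states $|\epsilon_l\rangle$ with zero recoil vector, include them in $Q$, and take $G=\sum_l|\epsilon_l\rangle\langle\chi_l|+{\rm H.c.}$ For $N-n=1$ this is the $N$-pod.

In both cases we may add a state-independent potential $U({\bf r})$. The projected Hamiltonian is then
\begin{equation}
H_{\rm eff}=\frac{{\bf p}^2}{2m}+U({\bf r})+c\,\boldsymbol\Gamma\cdot{\bf p}+\Delta B .
\end{equation}
As in the earlier schemes, the first term is negligible for $|{\bf p}|\ll\hbar\kappa$. What remains is a Dirac-type Hamiltonian with light speed $c$ and rest energy $\Delta$.

\subsection{Accuracy at finite laser power}

A standard adiabatic estimate makes Eq.~(4) quantitative. Let $U$ be smooth with bounded derivatives. Let $\psi(t)$ be a normalized solution for $H_{\rm eff}$ with $\langle|{\bf p}|^4\rangle\leq p_*^4$ on the interval $[0,t]$, and put $c_*=c\max_a|{\bf k}_a|$. Then
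\begin{equation}
\bigl\|e^{-i(H+U)t/\hbar}V\psi(0)-V\psi(t)\bigr\|\leq
\frac{2c_*p_*}{\hbar\Omega}\Bigl[1+\frac{(c_*p_*+|\Delta|)t}{\hbar}\Bigr]+\frac{c_*t\,\sup|\nabla U|}{\hbar\Omega}.
\end{equation}
To see this, write $h=c{\bf K}\cdot{\bf p}+\Delta VBV^\dagger$, $h_0=V^\dagger hV$ and $b=QhV=cQ({\bf K}\cdot{\bf p})V$. The operator $Y=V-Gb/\hbar\Omega$ satisfies
\begin{equation}
(H+U)Y-YH_{\rm eff}=\frac{Gbh_0-hGb-G[U,b]}{\hbar\Omega}.
\end{equation}
At momentum ${\bf p}$ we have $\|b\|\leq c_*|{\bf p}|$ and $\|h_0\|\leq\|h\|\leq c_*|{\bf p}|+|\Delta|$. Also $\|[U,b]\|\leq\hbar c_*\sup|\nabla U|$. Duhamel's formula applied to Eq.~(6) gives the terms of Eq.~(5) that are proportional to $t$. Replacing $Y$ by $V$ at the initial and final times gives the remaining term.

Thus every scheme below reproduces both the free motion and the scattering by a smooth barrier, with an error of order $1/\Omega$ in the wave function. It remains to solve Eq.~(2) with $N$ as small as possible.

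\section{Simulation of the 2D Dirac-Weyl equation with arbitrary pseudospin}

For spin $s\geq1/2$ we have $n=2s+1$ and $\lfloor n/2\rfloor=\lceil s\rceil$. We show in this section that {\sl $N=2s+1+\lceil s\rceil$ states are sufficient and necessary for $\boldsymbol\Gamma=(S_x,S_y)$.}

\subsection{Mirror-symmetric configuration}

The regular polygon of Ref.~[8] has a discrete rotational symmetry. We keep only a mirror symmetry. Suppose that a Hermitian unitary matrix $\Pi$ commutes with $\Gamma_x$ and anticommutes with $\Gamma_y$. Let $P$ project on the smaller eigenspace of $\Pi$, of dimension $d$, and put $P'=1-P$. For the spin matrices, $\Pi=e^{i\pi(S_x+s)}$ and $d=\lceil s\rceil$.

Let $\gamma=\max(\|\Gamma_x\|,\|\Gamma_y\|)$ and choose $\eta>\gamma$. The range of $P$ has an orthonormal basis $e_1,\dots,e_d$ with $\Gamma_xe_l=x_le_l$. The first $2d$ atomic states form mirror pairs,
\begin{equation}
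{\bf k}_{l\pm}=(x_l,\pm\eta),\qquad v_{l\pm}=\frac1{\sqrt2}\Bigl(e_l\pm\frac{\Gamma_ye_l}{\eta}\Bigr).
\end{equation}
Their contributions to Eq.~(2) are
\begin{equation}
\sum vv^\dagger=P+\frac{\Gamma_yP\Gamma_y}{\eta^2},\qquad
\sum k_xvv^\dagger=\Gamma_xP+\frac{\Gamma_y\Gamma_xP\Gamma_y}{\eta^2},\qquad
\sum k_yvv^\dagger=P\Gamma_y+\Gamma_yP .
\end{equation}
Since $\Gamma_y$ exchanges the ranges of $P$ and $P'$, the last sum is already $\Gamma_y$. The parts still missing from the first two sums are
\begin{equation}
E=P'-\frac{\Gamma_yP\Gamma_y}{\eta^2},\qquad X=\Gamma_xP'-\frac{\Gamma_y\Gamma_xP\Gamma_y}{\eta^2}.
\end{equation}
Both are Hermitian and are supported on the range of $P'$, where $E\geq1-\gamma^2/\eta^2>0$. On that range we diagonalize $E^{-1/2}XE^{-1/2}$, with orthonormal eigenvectors $e'_l$ and eigenvalues $x'_l$, $l=1,\dots,n-d$. The remaining atomic states lie on the mirror line,
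\begin{equation}
{\bf k}'_l=(x'_l,0),\qquad v'_l=E^{1/2}e'_l .
\end{equation}
They add $E$, $X$ and $0$ to the three sums. Hence Eq.~(2) holds with $N=2d+(n-d)=n+d$, which is $2s+1+\lceil s\rceil$ for spin $s$.

For $s=1/2$ and $\eta=\sqrt3/2$ the recoil vectors form an equilateral triangle. For $s=1$ and $\eta=\sqrt2$ they form a square. These are the tripod and tetrapod geometries of Ref.~[8]. The next members have $6$, $7$ and $9$ states, for $s=3/2$, $2$ and $5/2$.

The small number of states costs little in speed. Take $\eta=\sqrt3\,s$. Then $E\geq2/3$ and $\|X\|\leq4s/3$, so all recoil vectors satisfy $|{\bf k}_a|\leq2s$. The fastest branch, of velocity $sc$, therefore reaches at least half of the largest recoil velocity $c_*$. No scheme can exceed $c_*$, because Eq.~(2) gives $\|\Gamma_x\|\leq\max_a|{\bf k}_a|$.

\subsection{Minimal number of states for arbitrary beam profiles}

We now allow any smooth static laser field. Let the columns of the $N\times n$ matrix $D({\bf r})$ be the orthonormal dressed states that the atom follows. The gauge potential is ${\bf A}=i\hbar D^\dagger\nabla D$~[2], and its field strength is
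\begin{equation}
F=\partial_xA_y-\partial_yA_x-\frac i\hbar[A_x,A_y]
=i\hbar\bigl(b_x^\dagger b_y-b_y^\dagger b_x\bigr),\qquad b_j=(1-DD^\dagger)\partial_jD .
\end{equation}
With $b_\pm=b_x\pm ib_y$, this reads
\begin{equation}
F=\frac\hbar2\bigl(b_+^\dagger b_+-b_-^\dagger b_-\bigr).
\end{equation}
The rank of $b_+$ is at most $N-n$, and $F\leq0$ on its kernel. So $F$ has at most $N-n$ positive eigenvalues at each point. This is the position-dependent form of the bound in Ref.~[17].

The coupling $c\,\boldsymbol\Gamma\cdot{\bf p}$ corresponds to ${\bf A}=-\hbar\kappa\boldsymbol\Gamma$. In particular, a plane-wave scheme has this potential with $D=e^{i\kappa{\bf K}\cdot{\bf r}}V$. For $\boldsymbol\Gamma=(S_x,S_y)$ we get $F=\hbar\kappa^2S_z$, and a change of gauge does not alter its spectrum. This matrix has $\lceil s\rceil$ positive eigenvalues, so
\begin{equation}
N\geq2s+1+\lceil s\rceil ,
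\end{equation}
which matches the construction.

Three consequences follow. (i) The dark manifold of an $N$-pod has $N-n=1$, so it cannot give $s>1$ for any beam profile. (ii) The positive eigenvalues of $S_z$ are at least $1/2$. A scheme with fewer states than in Eq.~(13) therefore misses the required $F$ by at least $\hbar\kappa^2/2$ in norm at every point. (iii) For any mirror-symmetric pair, $F$ anticommutes with $\Pi$ and has a symmetric spectrum. So $n+d$ is the exact minimum whenever $[\Gamma_x,\Gamma_y]$ has its largest possible rank $2d$.

\section{Simulation of 3D relativistic fermions}

In 3D the bound (13) is no longer sharp. We first construct a scheme with $4s+2$ states for $\boldsymbol\Gamma={\bf S}$. We then derive a counting rule for plane-wave schemes and apply it to the Weyl and Dirac equations. Below, $|\mu\rangle$ are the eigenstates of $S_z$, and
\begin{equation}
S_+|\mu\rangle=w_\mu|\mu+1\rangle,\qquad w_\mu^2=s(s+1)-\mu(\mu+1).
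\end{equation}

\subsection{Ring-axis configuration for arbitrary pseudospin}

Let $\mu_0=0$ for integer $s$ and $\mu_0=1/2$ for half-integer $s$. Choose $\rho>s+1/2$, and define positive numbers $g_\mu$, $-s\leq\mu\leq s$, by
\begin{equation}
g_{\mu_0}=1,\qquad \rho\,g_\mu g_{\mu+1}=w_\mu .
\end{equation}
We need $g_\mu<1$ for all $\mu\neq\mu_0$. Equation (15) gives $g_{\mu+2}/g_\mu=w_{\mu+1}/w_\mu$, and $w_{\mu+1}^2-w_\mu^2=-2(\mu+1)$. Hence $g_{\mu+2}>g_\mu$ for $\mu<-1$, $g_{\mu+2}<g_\mu$ for $\mu>-1$, and the two are equal for $\mu=-1$. Among the indices with $\mu-\mu_0$ even, $g_\mu$ thus has a strict maximum at $\mu_0$. Among the others, its maximum is $g_{\mu_0-1}=w_{\mu_0-1}/\rho\leq(s+1/2)/\rho<1$, as required.

The first $n+1$ atomic states are labeled by the $(n+1)$th roots of unity $\zeta$, and their recoil vectors form a ring:
\begin{equation}
k_x+ik_y=\rho\zeta,\qquad k_z=\mu_0,\qquad v_\zeta=\frac1{\sqrt{n+1}}\sum_\mu g_\mu\,\zeta^{-(\mu+s)}|\mu\rangle .
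\end{equation}
The sum of $\zeta^l$ over the ring vanishes for $0<|l|\leq n$. Therefore
\begin{equation}
\sum_\zeta v_\zeta v_\zeta^\dagger=\sum_\mu g_\mu^2|\mu\rangle\langle\mu|,\qquad
\sum_\zeta\rho\zeta\,v_\zeta v_\zeta^\dagger=\sum_\mu\rho\,g_\mu g_{\mu+1}|\mu+1\rangle\langle\mu|=S_+ .
\end{equation}
The ring already produces $S_x$ and $S_y$. For each $\mu\neq\mu_0$ we add one state on the axis,
\begin{equation}
{\bf k}_\mu=\Bigl(0,0,\frac{\mu-\mu_0g_\mu^2}{1-g_\mu^2}\Bigr),\qquad v_\mu=\sqrt{1-g_\mu^2}\;|\mu\rangle .
\end{equation}
The $\mu$th diagonal entries of $\sum vv^\dagger$ and $\sum k_zvv^\dagger$ then become $1$ and $\mu$. At $\mu=\mu_0$ the ring alone gives these values. So Eq.~(2) holds with $\boldsymbol\Gamma={\bf S}$ and $N=(n+1)+(n-1)=4s+2$.

For $s=1/2$ and $\rho=\sqrt2$ the recoil vectors form a regular tetrahedron, as in Ref.~[9]. For $s=1$ and $\rho=2$ they form a regular octahedron.

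For large $s$, some axial vectors in Eq.~(18) have length of order $s^2$, which lowers $c$ at a given photon momentum. One extra state avoids this. Take $g_{\mu_0}=1/\sqrt2$ and $\rho=2w_{\mu_0-1}$, so that all $g_\mu^2\leq1/2$. Put the ring at $k_z=0$ and use all $n$ axial states, at heights $\mu/(1-g_\mu^2)$. This scheme has $4s+3$ states and all $|{\bf k}_a|\leq2s+1$.

\subsection{A counting rule for the recoil vectors}

Let ${\bf L}$ be the spin-1 matrices. For a point ${\bf q}\in\mathbb R^3$, define the Hermitian matrix
\begin{equation}
M({\bf q})=\sum_{j=x,y,z}L_j\otimes(\Gamma_j-q_j)
\end{equation}
on $\mathbb C^3\otimes\mathbb C^n$. This is a Koszul flattening~[20], and it depends only on the target $\boldsymbol\Gamma$. Let ${\cal N}({\bf q})$ be the span of its eigenvectors with negative eigenvalue, and let $\nu({\bf q})=\dim{\cal N}({\bf q})$. Every solution of Eq.~(2) obeys two rules.

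\vspace{2mm}\noindent{\sl Rule 1. At least $\nu({\bf q})$ of the states have ${\bf k}_a\neq{\bf q}$.}

\vspace{1mm}\noindent{\sl Rule 2. Suppose that $M({\bf q})$ is invertible and $\nu({\bf q})=N$ on the sphere $|{\bf q}|=R$. Then the Chern number of ${\cal N}$ over this sphere is $2N_{\rm in}$, where $N_{\rm in}$ is the number of states with $|{\bf k}_a|<R$.}\vspace{2mm}

Our sign convention is the following. The line bundle obtained by rotating a state with angular momentum $j$ along the outward normal has Chern number $2j$. This is Berry's monopole~[22].

To prove the rules, insert Eq.~(2) into Eq.~(19):
\begin{equation}
M({\bf q})=\sum_a{\bf L}\cdot({\bf k}_a-{\bf q})\otimes v_av_a^\dagger .
\end{equation}
Terms with ${\bf k}_a={\bf q}$ vanish. In every other term, ${\bf L}\cdot({\bf k}_a-{\bf q})$ has the simple eigenvalues $0$ and $\pm|{\bf k}_a-{\bf q}|$. Let $\pi_a^\pm$ project on the last two eigenvectors. For $\xi\in\mathbb C^3\otimes\mathbb C^n$ put $\xi_a=(1\otimes v_a^\dagger)\xi\in\mathbb C^3$. Then
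\begin{equation}
\xi^\dagger M\xi=\sum_{a:\,{\bf k}_a\neq{\bf q}}|{\bf k}_a-{\bf q}|\,\bigl(\|\pi_a^+\xi_a\|^2-\|\pi_a^-\xi_a\|^2\bigr).
\end{equation}
For nonzero $\xi\in{\cal N}({\bf q})$ the left side is negative, so some $\pi_a^-\xi_a$ is nonzero. The linear map
\begin{equation}
{\cal N}({\bf q})\longrightarrow\bigoplus_{a:\,{\bf k}_a\neq{\bf q}}{\rm range}\,\pi_a^-,\qquad \xi\longmapsto(\pi_a^-\xi_a)_a ,
\end{equation}
is therefore injective. Each summand is a line, and Rule 1 follows.

Under the hypothesis of Rule 2, Rule 1 shows that no ${\bf k}_a$ lies on the sphere. The map (22) then depends continuously on ${\bf q}$ and connects spaces of equal dimension, so it is an isomorphism of vector bundles. The range of $\pi_a^-$ is the state with angular momentum $+1$ along $({\bf q}-{\bf k}_a)/|{\bf q}-{\bf k}_a|$. As ${\bf q}$ runs over the sphere, this unit vector has winding number $1$ if ${\bf k}_a$ is inside and $0$ if it is outside. The $a$th line bundle has Chern number $2$ or $0$ accordingly. Adding these numbers proves Rule 2.

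\subsection{Minimal number of states for the Weyl equation}

{\sl Negative eigenvalues.---} Let $M_S$ be the matrix (19) for $\boldsymbol\Gamma={\bf S}$. It is covariant under the rotations generated by ${\bf J}={\bf L}+{\bf S}$, so we may take ${\bf q}=R\,{\bf e}_z$. Then
\begin{equation}
M_S=L_z(S_z-R)+\tfrac12(L_+S_-+L_-S_+)
\end{equation}
splits into blocks with $J_z=j$. For $|j|\leq s-1$, in the basis $L_z=1,0,-1$, the block and its determinant are
\begin{equation}
M_j=\begin{pmatrix}j-1-R&w_{j-1}/\sqrt2&0\\ w_{j-1}/\sqrt2&0&w_j/\sqrt2\\0&w_j/\sqrt2&R-j-1\end{pmatrix},\qquad
\det M_j=s(s+1)-jR .
\end{equation}
The remaining blocks are
\begin{equation}
M_s=\begin{pmatrix}s-1-R&\sqrt s\\ \sqrt s&0\end{pmatrix},\qquad
M_{-s}=\begin{pmatrix}0&\sqrt s\\ \sqrt s&R+s-1\end{pmatrix},\qquad
M_{s+1}=s-R,\qquad M_{-s-1}=s+R .
\end{equation}
We restrict the radius to
\begin{equation}
R>s\quad\text{and}\quad(s-1)R<s(s+1).
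\end{equation}
This range always contains $R=s+1$. For $s\leq1$ it contains every $R>s$.

Each of the $2s-1$ blocks (24) has a $2\times2$ principal submatrix with negative determinant, so it has eigenvalues of both signs. Its own determinant is positive in the range (26). It therefore has exactly two negative eigenvalues. The blocks $M_{\pm s}$ have determinant $-s$ and one negative eigenvalue each. Finally, $M_{s+1}<0<M_{-s-1}$. Thus $M_S$ is invertible and
\begin{equation}
\nu=2(2s-1)+2+1=4s+1 .
\end{equation}
By Rule 1, $N\geq4s+1$ for every $s$.

{\sl Chern number.---} By covariance, ${\cal N}$ is the sum of the line bundles obtained by rotating the negative eigenvectors just found. The values $j$ and $-j$ occur equally often for $|j|\leq s$, and their contributions cancel. Only $j=s+1$ is unpaired, so the Chern number is $2(s+1)$. If $N=4s+1$, Rule 2 requires
\begin{equation}
N_{\rm in}=s+1
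\end{equation}
for every $R$ in the range (26).

For half-integer $s$ this is impossible, since $N_{\rm in}$ is an integer. For $s=1$ we may take $R$ so large that all five recoil vectors are inside, which contradicts $N_{\rm in}=2$. Together with Section IV.A, this proves that {\sl the minimal number of states is $4s+2$ for half-integer $s$ and for $s=1$.}

For integer $s\geq2$ we obtain only that the minimum is $4s+1$ or $4s+2$. A scheme with $4s+1$ states, if there is one, has exactly $s+1$ recoil vectors with $|{\bf k}_a|\leq s$. Its other $3s$ vectors have $|{\bf k}_a|\geq s(s+1)/(s-1)$.

{\sl Approximate schemes.---} For half-integer $s$, the bound is not an artifact of demanding exact spin matrices. Take $R=s+1$ and put $l=s-j\geq1$. The characteristic polynomials of the blocks $M_j$ in Eq.~(24), of $M_s$ and of $M_{-s}$ are
\begin{equation}
x(x+1)^2-(s+1)\bigl[(2l+1)x+l\bigr],\qquad x^2+2x-s,\qquad x^2-2sx-s .
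\end{equation}
For $|x|\leq1/5$ they are at most $36/125-3/5$, $11/25-s$ and $1/25-3s/5$, which are all negative. The two scalar blocks equal $-1$ and $2s+1$. So $M_S$ has no eigenvalue in $[-1/5,1/5]$.

Now suppose that $\sum_j\|\Gamma_j-S_j\|\leq1/5$. Since $\|L_j\|=1$, the matrix $M$ stays invertible on this sphere along the straight path from ${\bf S}$ to $\boldsymbol\Gamma$. Neither $\nu$ nor the Chern number changes. Hence, for half-integer $s$, all such velocity matrices need at least $4s+2$ states, however large the recoil vectors are.

\subsection{Massive Dirac equation with seven states}

In the chiral representation the Dirac matrices are $\boldsymbol\alpha=\boldsymbol\sigma\oplus(-\boldsymbol\sigma)$, and $\beta$ exchanges the right-handed ($r$) and left-handed ($\ell$) spinors. The mass comes from $B=\beta$ in Eq.~(3), so we only need $\boldsymbol\Gamma=\boldsymbol\alpha$. Two tetrahedral schemes would use eight states. We show that {\sl seven states are sufficient and necessary.}

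{\sl Seven-state configuration.---} Introduce the orthonormal basis
\begin{equation}
|1\rangle=|r\!\downarrow\rangle,\qquad |f_\pm\rangle=\frac{|r\!\uparrow\rangle\pm|\ell\!\downarrow\rangle}{\sqrt2},\qquad |4\rangle=-|\ell\!\uparrow\rangle
\end{equation}
of the spinor space. Here $\alpha_z=-1$ on $|1\rangle$ and $|4\rangle$, $\alpha_z=+1$ on $|f_\pm\rangle$, and
\begin{equation}
\alpha_x+i\alpha_y=\sqrt2\,\bigl(|f_+\rangle\langle1|+|4\rangle\langle f_+|\bigr)+\sqrt2\,\bigl(|f_-\rangle\langle1|-|4\rangle\langle f_-|\bigr).
\end{equation}
Let $\zeta$ run over the cube roots of unity. We use two triangles and one point on the axis:
\begin{align}
k_x+ik_y&=\sqrt3\,\zeta, & k_z&=1, & v&=\tfrac1{\sqrt3}\Bigl[\sqrt{\tfrac23}\,\bigl(|1\rangle+\zeta^{-2}|4\rangle\bigr)+\zeta^{-1}|f_+\rangle\Bigr],\nonumber\\
k_x+ik_y&=2\sqrt3\,\zeta, & k_z&=-5, & v&=\tfrac1{\sqrt3}\Bigl[\sqrt{\tfrac13}\,\bigl(|1\rangle-\zeta^{-2}|4\rangle\bigr)+\tfrac1{\sqrt2}\zeta^{-1}|f_-\rangle\Bigr],\\
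k_x+ik_y&=0, & k_z&=7, & v&=\tfrac1{\sqrt2}|f_-\rangle .\nonumber
\end{align}
After summing over $\zeta$, the three lines contribute the following diagonal matrices to $\sum vv^\dagger$, in the order $|1\rangle,|f_+\rangle,|f_-\rangle,|4\rangle$:
\begin{equation}
{\rm diag}(\tfrac23,1,0,\tfrac23),\qquad {\rm diag}(\tfrac13,0,\tfrac12,\tfrac13),\qquad {\rm diag}(0,0,\tfrac12,0).
\end{equation}
Their sum is the identity. Their sum with the weights $1$, $-5$, $7$ is ${\rm diag}(-1,1,1,-1)=\alpha_z$.

In $\sum(k_x+ik_y)vv^\dagger$, the first triangle gives the first term of Eq.~(31) plus $(2/\sqrt3)|1\rangle\langle4|$. The second triangle gives the second term minus $(2/\sqrt3)|1\rangle\langle4|$. The unwanted pieces cancel, and Eq.~(2) holds with $\boldsymbol\Gamma=\boldsymbol\alpha$. The saving of one state is possible because the vectors (32) mix the two chiralities.

{\sl Six states are too few.---} For $\boldsymbol\Gamma=\boldsymbol\alpha$, the matrix (19) is
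\begin{equation}
M({\bf q})=2M_S({\bf q}/2)\oplus\bigl[-2M_S(-{\bf q}/2)\bigr],
\end{equation}
where $M_S$ belongs to $s=1/2$. For $|{\bf q}|>1$, Eqs.~(26) and (27) show that each $6\times6$ summand has three negative and three positive eigenvalues. So $\nu({\bf q})=6$.

Next, Eq.~(2) gives
\begin{equation}
\sum_j\sigma_j\otimes\alpha_j=\sum_a\boldsymbol\sigma\cdot{\bf k}_a\otimes v_av_a^\dagger .
\end{equation}
The left side has norm $3$, and the right side has norm at most $\max_a|{\bf k}_a|$. Hence some recoil vector has length at least $3$. We choose ${\bf q}$ equal to this vector. By Rule 1 there are at least six further states, so $N\geq7$.

\section{Conclusions and perspectives}

We have shown that free atoms in static laser beams can simulate the Dirac-Weyl equation for any pseudospin, in two and three dimensions, as well as the four-component Dirac equation. The light speed and the mass are tunable, and the wave function is reproduced with an error of order $1/\Omega$. The number of internal states in our schemes is the smallest possible, except perhaps for integer $s\geq2$ in 3D, where it exceeds the minimum by at most one.

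These numbers are modest. The eight ground sublevels of $^{87}$Rb are enough, as a count, for $s=2$ in 2D, for $s=3/2$ in 3D, and for the massive Dirac equation. However, we have treated the matrix elements of $W$ as independently adjustable and have ignored spontaneous emission. An assignment of levels and beams that respects the selection rules of a particular atom is not given here.

Two theoretical questions also remain. The first is whether $4s+1$ states can suffice for some integer $s\geq2$. Equation (28) tells where the recoil vectors of such a scheme would have to lie. The second is whether general beam profiles can lower the 3D counts, which we have proved for plane-wave schemes only. In 2D, Section III.B shows that they cannot. Optical lattices and pulsed fields~[10--14] involve further degrees of freedom and lie outside our bounds.

\end{document}
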